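\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\St}{\mathsf{St}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\title{The Saxl Conjecture and the Basic Spin Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019 Bessenrodt, Bowman, and Sutton proposed a strengthened Saxl conjecture: in characteristic~2 every indecomposable projective module of the symmetric group should be a summand of the tensor square of the staircase module.
We prove that all these modules occur, for every staircase, once the square is tensored with the basic spin module.
We also prove the strengthened conjecture itself for all partitions with at most two rows. The general case remains open.
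Our method is a recursion from one staircase to four staircases of half the side length.
Over the complex numbers it gives a new inequality between Kronecker squares, and with it a very short proof of the original Saxl conjecture.
\end{abstract}

\section{Introduction}
The Saxl conjecture \cite{PPV} asserts that the tensor square of the staircase representation of the symmetric group $\aS_d$ contains every complex irreducible representation.
Ikenmeyer \cite{Ike} found all constituents whose partitions are comparable to the staircase in the dominance order.
Luo and Sellke \cite{LS} treated fourth tensor powers of large staircases, and Harman and Ryba \cite{HR} treated cubes.
The conjecture was proved by OpenAI in 2026 \cite{OAI}, see \cite{Slo} for an exposition.

In characteristic~2 the staircase module is simple and projective, so its tensor square is projective.
The \emph{strengthened Saxl conjecture} of Bessenrodt, Bowman, and Sutton \cite{BBS} says that this square has every indecomposable projective module as a summand.
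These modules are labelled by the partitions into distinct parts, all of which dominate the staircase, so one can read the conjecture as a modular version of Ikenmeyer's theorem.
It implies the Saxl conjecture.
As observed in \cite{BBS}, results over $\mathbb C$ settle it for those simple modules that are Specht modules.
For the other simple modules not even the dimensions are known in general.

We prove that every indecomposable projective module occurs if we allow one small additional tensor factor, the basic spin module, see Theorem~\ref{thm:main}.
This factor has dimension less than $2^{d/2}$, whereas a third staircase has dimension $\sqrt{d!}\,e^{O(d)}$.
We then remove the additional factor for all partitions with at most two rows, see Theorem~\ref{thm:tworow}.
We do not prove the strengthened conjecture in full.
On the way we obtain a recursive lower bound for the complex tensor square, see Theorem~\ref{thm:zero}. It implies the Saxl conjecture independently of~\cite{OAI}.

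Spin characters were first applied to the Saxl conjecture by Bessenrodt \cite{Bes}, who used the factorization of the staircase character in Lemma~\ref{lem:id}(1).
Luo and Sellke \cite{LS} cut a staircase into smaller staircases in order to apply the semigroup property.
Our new observation is that the two basic spin factors hidden in the tensor square allow us to pass to a Young subgroup, on which two new basic spin factors appear.

\section{Preliminaries}
Let $\varrho(n):=(n,n-1,\ldots,1)$ and $d_n:=n(n+1)/2$.
We write $\chi^\lambda$ for the complex irreducible character of type $\lambda$, and $\chi_n:=\chi^{\varrho(n)}$.
A partition is \emph{strict} if its nonzero parts are distinct.

Let $F$ be an algebraically closed field of characteristic~2.
We use the notation $M^\nu$, $S^\nu$, $D^\nu$ of \cite{Jam} for the permutation modules, Specht modules, and simple modules over $F$.
The simple modules $D^\nu$ are self-dual and are indexed by the strict partitions of~$d$.
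Let $P(\nu)$ be the projective cover of~$D^\nu$.
It is a summand of a projective module $P$ iff $\Hom(P,D^\nu)\neq0$.
All hook lengths of $\varrho(n)$ are odd. Hence $\St_n:=D^{\varrho(n)}$ is projective with character $\chi_n$, and $\chi_n$ vanishes on elements of even order.
We put
\[
W_n:=\St_n\otimes\St_n .
\]
The \emph{basic spin module} is $B_d:=D^{(a,b)}$, where $a+b=d$ and $a-b\in\{1,2\}$.
Its dimension is $2^{\lfloor (d-1)/2\rfloor}$.
We can now state our main result.

\begin{theorem}\label{thm:main}
For every $n$ and every strict partition $\nu$ of $d_n$, the module $P(\nu)$ is a direct summand of $\St_n\otimes\St_n\otimes B_{d_n}$.
\end{theorem}

Equivalently, for every simple module $D$ the strengthened conjecture holds for some composition factor of $B_{d_n}\otimes D$.

We work with real class functions on the elements of odd order of a Young subgroup.
We call such a function \emph{positive} if it is a nonnegative real combination of irreducible Brauer characters.
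We call it \emph{projective} if it is a nonnegative real combination of the characters of the indecomposable projective modules, and \emph{full} if moreover all coefficients are nonzero.
We write $f\succeq g$ if $f-g$ is projective.
The following rules are standard.
\begin{itemize}
\item A positive function times a positive function is positive, and a positive function times a projective function is projective.
\item Restriction and induction preserve positivity and projectivity.
\item Outer products of full functions are full. By Frobenius reciprocity, a function induced from a full function is full.
\end{itemize}

\section{Spin Characters}
We recall Schur's description of the spin characters of a double cover of $\aS_d$, see \cite{Ste} and \cite[III.8]{Mac}.
Each strict partition $\alpha$ of $d$ labels one or two irreducible spin characters.
Their sum vanishes at every element whose image in $\aS_d$ has even order.
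The central involution acts trivially in characteristic~2, so reducing this sum gives a Brauer character of $\aS_d$.
Let $\zeta^\alpha$ be a positive real multiple of it, and put $\beta:=\zeta^{(d)}$.
We identify class functions with symmetric functions via the Frobenius characteristic.
By Schur's theorem the multiples can be chosen such that
\[
\beta\,\zeta^\alpha=Q_\alpha .
\]
Here the product on the left is pointwise, and $Q_\alpha=2^{\ell(\alpha)}P_\alpha$ is the Schur $Q$-function.
The functions $\zeta^\alpha$ are positive and pairwise orthogonal.
The function $\beta$ is a multiple of the Brauer character of $B_d$, see \cite{Ben}, and it restricts to $\beta\times\beta$ on $H_a:=\aS_a\times\aS_{d-a}$.

If $g$ has odd order and $c$ cycles, then $\beta(g)^2=2^c$.
This is the number of subsets of $\{1,\ldots,d\}$ fixed by~$g$.
Therefore
\begin{equation}\label{eq:split}
\beta^2 f=\sum_{a=0}^d\Ind_{H_a}^{\aS_d}(f|_{H_a})
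\end{equation}
for every class function $f$ on the elements of odd order.

Let $\pi(j):=(j,j-2,j-4,\ldots)$, with last part 1 or~2.
The following identities are classical.
To our knowledge the last two go back to Worley \cite{Wor}, and we include their short proofs.

\begin{lemma}\label{lem:id}
Let $k:=\lceil j/2\rceil$ and $l:=\lfloor j/2\rfloor$, and let $R(j)$ be the rectangle with $k$ rows and $l+1$ columns. On elements of odd order we have:
\begin{enumerate}
\item[(1)] $\beta\,\zeta^{\varrho(n)}=2^n\chi_n$.
\item[(2)] $\zeta^{\varrho(n)}|_{H_a}=\sum_\alpha\zeta^\alpha\times\zeta^{\alpha^c}$, where $\alpha$ runs over the subsets of $\{1,\ldots,n\}$ with sum $a$, and $\alpha^c$ is the complement of $\alpha$.
\item[(3)] $\beta\,\zeta^{\pi(j)}=2^k\Ind(\chi_k\times\chi_l)$.
\item[(4)] $\zeta^{\pi(j)}=\beta\,\chi^{R(j)}$.
\end{enumerate}
Moreover, $\chi_k\times\chi_l$ occurs exactly once in the restriction of $\chi^{R(j)}$ to $\aS_{d_k}\times\aS_{d_l}$.
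\end{lemma}
\begin{proof}
Part (1) is the identity $P_{\varrho(n)}=s_{\varrho(n)}$, see \cite[III.8, Ex.~3]{Mac}.
Restriction corresponds to the coproduct of symmetric functions, so (2) is the identity $Q_{\varrho(n)/\alpha}=Q_{\alpha^c}$.
This is Poincar\'e duality for the Lagrangian Grassmannian, see \cite{Pra}.
The final statement holds because the skew diagram $R(j)/\varrho(k)$ is $\varrho(l)$ rotated by $180^\circ$.

For (3) and (4) we use two positivity results from \cite{Ste}.
First, a product of $P$-functions is a nonnegative combination of $P$-functions.
Since $\varrho(k)+\varrho(l)=\pi(j)$, comparing leading monomials shows that $P_{\pi(j)}$ has coefficient~1 in $s_{\varrho(k)}s_{\varrho(l)}$.
Second, if $P_\alpha=\sum_\lambda g_{\alpha\lambda}s_\lambda$, then $g_{\alpha\lambda}\geq0$ and $\beta^2\chi^\lambda=\sum_\alpha g_{\alpha\lambda}Q_\alpha$.

The coefficient of $p_1^{|\lambda|}$ in $s_\lambda$ is $1/H(\lambda)$, where $H(\lambda)$ is the product of the hook lengths.
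The coefficient of $p_1^{|\alpha|}$ in $Q_\alpha$ is the positive number $2^{|\alpha|}/h(\alpha)$, where
\[
h(\alpha)=\prod_i\alpha_i!\ \prod_{i<i'}\frac{\alpha_i+\alpha_{i'}}{\alpha_i-\alpha_{i'}} .
\]
When we pass from $j-2$ to $j$, both $h(\pi(j))$ and $H(R(j))$ are multiplied by
$u:=j!\,(j-1)!/((k-1)!\,l!)$,
and $H(\varrho(k))H(\varrho(l))$ is multiplied by $(2k-1)!!\,(2l-1)!!=u/2^{j-1}$.
Starting from $j=0$ and $j=1$ we get
\[
h(\pi(j))=H(R(j))=2^{|\pi(j)|-k}\,H(\varrho(k))\,H(\varrho(l)).
\]
So $P_{\pi(j)}$ accounts for the entire coefficient of $p_1^{|\pi(j)|}$ in $s_{\varrho(k)}s_{\varrho(l)}$, and no other $P$-function occurs.
This proves (3).
In particular $g_{\pi(j),R(j)}=1$, and the same comparison gives $\beta^2\chi^{R(j)}=Q_{\pi(j)}$. This proves~(4).
\end{proof}

\section{Four Smaller Staircases}\label{sec:four}
In this section and the next we fix $n\geq2$ and write $d:=d_n$ and $\zeta:=\zeta^{\varrho(n)}$.
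The partitions $\pi(n)$ and $\pi(n-1)$ are complementary subsets of $\{1,\ldots,n\}$.
Let
\[
(n_1,n_2,n_3,n_4):=\Big(\Big\lceil\frac n2\Big\rceil,\ \Big\lfloor\frac n2\Big\rfloor,\ \Big\lceil\frac{n-1}2\Big\rceil,\ \Big\lfloor\frac{n-1}2\Big\rfloor\Big).
\]
All four numbers are smaller than~$n$. They define a chain of Young subgroups
\[
K:=\prod_{i=1}^4\aS_{d_{n_i}}\ \subseteq\ H:=\aS_{|\pi(n)|}\times\aS_{|\pi(n-1)|}\ \subseteq\ \aS_d .
\]
For example, for $n=6$ we have $K=\aS_6\times\aS_6\times\aS_6\times\aS_3$ and $H=\aS_{12}\times\aS_9$.
We first carry out the recursion over the complex numbers.

\begin{theorem}\label{thm:zero}
Every irreducible complex character has nonnegative multiplicity in
\[
4^n\chi_n^2-\Ind_K^{\aS_d}\big(\chi_{n_1}^2\times\chi_{n_2}^2\times\chi_{n_3}^2\times\chi_{n_4}^2\big).
\]
\end{theorem}
\begin{proof}
In this proof we extend functions by zero to the elements of even order.
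Then each product $\zeta^\alpha\zeta^\gamma$ is a positive multiple of a complex character of a symmetric group.
By \eqref{eq:split} and Lemma~\ref{lem:id}(1),(2),
\[
4^n\chi_n^2=\beta^2\zeta^2=\sum_{a=0}^d\ \sum_{|\alpha|=|\gamma|=a}\Ind_{H_a}^{\aS_d}\big(\zeta^\alpha\zeta^\gamma\times\zeta^{\alpha^c}\zeta^{\gamma^c}\big).
\]
We keep only the summand with $\alpha=\gamma=\pi(n)$, which is induced from $(\zeta^{\pi(n)})^2\times(\zeta^{\pi(n-1)})^2$.

By Lemma~\ref{lem:id}(4) we have $(\zeta^{\pi(j)})^2=\beta^2(\chi^{R(j)})^2$.
The function $\beta^2$ is $g\mapsto\det(1+g)$, the character of the exterior algebra of the natural permutation representation.
Its part of degree $d_k$ is induced from the character $\sgn\times1$ of $\aS_{d_k}\times\aS_{d_l}$.
By the last statement of the lemma, $(\zeta^{\pi(j)})^2$ therefore contains
$\Ind(\sgn\chi_k^2\times\chi_l^2)=\Ind(\chi_k^2\times\chi_l^2)$.
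We apply this for $j=n$ and $j=n-1$.
\end{proof}

If a character of a subgroup contains all irreducibles, then so does the induced character.
Thus the Saxl conjecture follows from Theorem~\ref{thm:zero} by induction on~$n$.

\section{The Recursion in Characteristic Two}
We now prove Theorem~\ref{thm:main}. It states that the function $\theta_n:=\beta\chi_n^2$ is full.
The summands discarded in Section~\ref{sec:four} need not be projective, so we must argue differently.
The additional factor $\beta$ lets us keep one projective factor at every step.

Define functions on $H$ and on $K$ by
\[
\psi:=\zeta^{\pi(n)}\times\zeta^{\pi(n-1)},\qquad \chi_K:=\chi_{n_1}\times\chi_{n_2}\times\chi_{n_3}\times\chi_{n_4}.
\]
Parts (2), (3), and (4) of Lemma~\ref{lem:id}, together with $n_1+n_3=n$, give the following three facts.
\begin{enumerate}
\item[(a)] The function $\zeta|_H-\psi$ is positive.
\item[(b)] We have $\beta\psi=2^n\Ind_K^H\chi_K$. In particular $\beta\psi$ is projective.
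\item[(c)] The function $\psi|_K-\beta\chi_K=\beta\cdot\big((\chi^{R(n)}\times\chi^{R(n-1)})|_K-\chi_K\big)$ is positive.
\end{enumerate}
By Lemma~\ref{lem:id}(1) we have $2^n\theta_n=\beta^2\cdot\chi_n\zeta$.
The function $\chi_n\zeta$ is projective, so for $f=\chi_n\zeta$ all summands in \eqref{eq:split} are projective. Hence
\[
2^n\theta_n\ \succeq\ \Ind_H^{\aS_d}\big((\chi_n\zeta)|_H\big).
\]
On $H$ we calculate as follows, omitting the restriction signs:
\begin{align*}
\chi_n\zeta
&\succeq \chi_n\psi &&\text{by (a), since $\chi_n$ is projective,}\\
&=2^{-n}(\beta\psi)\,\zeta &&\text{by Lemma~\ref{lem:id}(1),}\\
&\succeq 2^{-n}(\beta\psi)\,\psi &&\text{by (a), since $\beta\psi$ is projective,}\\
&=\Ind_K^H(\chi_K\psi) &&\text{by (b),}\\
&\succeq \Ind_K^H(\beta\chi_K^2) &&\text{by (c), since $\chi_K$ is projective.}
\end{align*}
Altogether we obtain
\begin{equation}\label{eq:rec}
2^n\theta_n\ \succeq\ \Ind_K^{\aS_d}\big(\theta_{n_1}\times\theta_{n_2}\times\theta_{n_3}\times\theta_{n_4}\big).
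\end{equation}
The functions $\theta_0$ and $\theta_1$ are positive constants on the trivial group, so they are full.
By induction the right-hand side of \eqref{eq:rec} is full, and hence so is $\theta_n$.
Theorem~\ref{thm:main} is proved.

\section{Two-Row Partitions}
For partitions with two rows the factor $B_{d_n}$ is not needed.

\begin{theorem}\label{thm:tworow}
For every $n$ and every strict partition $\nu$ of $d_n$ with at most two rows, $P(\nu)$ is a direct summand of $\St_n\otimes\St_n$.
\end{theorem}

The proof combines Theorem~\ref{thm:main} with a second recursion, which we set up for arbitrary modules.
Let $n\geq3$ and $d:=d_n$.
Let $Y$ be a reduction modulo~2 of an irreducible spin representation of type $\varrho(n)$.
It is an $F\aS_d$-module whose Brauer character is a positive multiple of $\zeta^{\varrho(n)}$.
We write $\Tr_Q^G$ for the relative trace from $Q$-fixed vectors to $G$-fixed vectors.

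\begin{lemma}\label{lem:transfer}
Let $D$ be an $F\aS_d$-module and let $\{1,\ldots,d\}=A\sqcup A'$.
Suppose that $z\in Y\otimes Y\otimes D$ is fixed by $\aS_{A'}$ and that $\sum_{g\in\aS_A}gz\neq0$.
Then $\Hom(W_n,D)\neq0$.
\end{lemma}
\begin{proof}
Let $d'\in\{d,d+1\}$ be even.
Let $C$ be the Clifford algebra over $F$ with generators $c_1,\ldots,c_{d'}$ and relations $c_i^2=1$ and $c_ic_j+c_jc_i=1$ for $i\neq j$.
The ordered products $c_I$, $I\subseteq\{1,\ldots,d'\}$, form a basis.
The underlying bilinear form is nondegenerate because $d'$ is even, so $C=\operatorname{End}_F(B')$ for a vector space~$B'$.

The assignment $(i\,j)\mapsto c_i+c_j$ defines a homomorphism $\aS_d\to C^\times$.
It is the reduction of Schur's construction of the basic spin representation inside the Clifford algebra of the root lattice of type $A_{d'}$.
So all composition factors of $B'$ and of its dual are isomorphic to~$B_d$.
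By Lemma~\ref{lem:id}(1), all composition factors of $Y\otimes B'$ and $Y\otimes B'^*$ are isomorphic to the projective module $\St_n$.
Let $\aS_d$ act on $C\cong B'\otimes B'^*$ by conjugation.
Then $Y\otimes Y\otimes C$ is a direct sum of copies of~$W_n$.

Conjugation by $c_i+c_j$ exchanges $c_i$ and $c_j$ and fixes the other generators.
Hence $g(c_I)$ is $c_{gI}$ plus terms of lower degree, and $c_A$ is fixed by $\aS_{A'}$.
The vector $\Tr_{\aS_{A'}}^{\aS_d}(z\otimes c_A)$ is $\aS_d$-fixed, and its coefficient of $c_A$ is $\sum_{g\in\aS_A}gz\neq0$.
So $W_n\otimes D$ has a nonzero fixed vector. Since $W_n$ is self-dual, the claim follows.
\end{proof}

Put $k:=\lceil n/2\rceil$ and $l:=\lfloor n/2\rfloor$, so that $d=d_{k-1}+d_k+2d_l$.
From now on let $|A|=d_{k-1}$, and let $E\subseteq\aS_{A'}$ be generated by $d_l$ disjoint transpositions.
Let $N$ be the normalizer of $E$ in $\aS_{A'}$.
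For a module $M$ of $\aS_A\times\aS_{A'}$, the \emph{Brauer quotient}
\[
M(E):=M^E\Big/\sum_{Q\subsetneq E}\Tr_Q^E(M^Q)
\]
is a module for $\Gamma:=\aS_A\times N/E\cong\aS_{d_{k-1}}\times\aS_{d_k}\times\aS_{d_l}$.

\begin{lemma}\label{lem:brauer}
If $\Hom_\Gamma(W_{k-1}\boxtimes W_k\boxtimes W_l,\,D(E))\neq0$, then $\Hom(W_n,D)\neq0$.
\end{lemma}
\begin{proof}
Let $\lambda:=\varrho(k)+2\varrho(l)$.
In each column of $\lambda$ the hook lengths are $x,x+4,x+8,\ldots$ for some $x\in\{1,2,3\}$, so they have the same 2-adic valuation.
By \cite{JM} this implies $S^\lambda=D^\lambda$.
Thus the standard bilinear form is nondegenerate on $S^\lambda$, and $S^\lambda$ is a summand of $M^\lambda$, namely the Young module of type~$\lambda$.
In particular it has a basis that is permuted by~$E$.
The sum $\varrho(k)+2\varrho(l)$ is the 2-adic expansion of $\lambda$ into 2-restricted partitions.
So by \cite{Erd} this Young module has vertex $E$, and
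\begin{equation}\label{eq:young}
S^\lambda(E)\cong\St_k\boxtimes\St_l .
\end{equation}

Let $\tau(j):=(2j-1,2j-5,\ldots)$, a partition of $d_j$.
The parts of $\varrho(n)$ are those of $\tau(k-1)$, $\tau(k)$, and $2\varrho(l)$.
By \cite[Thm.~1.1]{FM}, for $0\leq r\leq j$ the function $\zeta^{\tau(j)\sqcup2\varrho(r)}$ is a positive multiple of the Brauer character of $S^{\varrho(j)+2\varrho(r)}$.
So for $\alpha=\tau(k-1)$ the functions $\zeta^\alpha$ and $\zeta^{\alpha^c}$ are multiples of the Brauer characters of $\St_{k-1}$ and $S^\lambda$.
By Lemma~\ref{lem:id}(2) and orthogonality, the $\aS_{A'}$-module $\Hom_{\aS_A}(\St_{k-1},Y)$ is nonzero and all its composition factors are isomorphic to~$S^\lambda$.
Therefore $\St_{k-1}\boxtimes S^\lambda$ embeds into $Y$, and
\[
Z:=\big(W_{k-1}\boxtimes(S^\lambda\otimes S^\lambda)\big)\otimes D
\]
embeds into $Y\otimes Y\otimes D$, as modules for $\aS_A\times\aS_{A'}$.

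Modules induced from proper subgroups of $E$ have zero Brauer quotient.
Since $S^\lambda$ is a permutation module for $E$, it follows from \eqref{eq:young} that
\[
Z(E)\cong(W_{k-1}\boxtimes W_k\boxtimes W_l)\otimes D(E).
\]
This $\Gamma$-module is projective, and by assumption it has a nonzero fixed vector.
In a projective module every fixed vector is a trace from the trivial subgroup.
So there is $u\in Z^E$ whose class $\bar u$ satisfies $\sum_{\gamma\in\Gamma}\gamma\bar u\neq0$.
Put $z:=\Tr_E^{\aS_{A'}}(u)$.
By the Mackey formula the class of $z$ in $Z(E)$ is $\sum_{\gamma\in N/E}\gamma\bar u$.
Hence $\sum_{g\in\aS_A}gz\neq0$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tworow}]
We show by induction on $n$ that $\Hom(W_n,D^\nu)\neq0$.
Let $r:=\nu_1-\nu_2$.
If $r\leq2$, then $D^\nu=B_{d_n}$, and $\Hom(W_n,B_{d_n})\cong\Hom(W_n\otimes B_{d_n},F)$ is nonzero by Theorem~\ref{thm:main}.
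For $n\leq2$ the only other case is the trivial module, which is a quotient of $W_n$ because $\St_n$ is self-dual.
So let $n\geq3$ and $r\geq3$.

We first construct $E$-fixed vectors $u,u'\in S^\nu$ with $\langle u,u'\rangle=1$.
Let $V:=F^2$ be the natural module of $\mathsf{SL}_2(F)$, and let $V'$ be its Frobenius twist.
The space of weight $r$ in $V^{\otimes d}$ is $M^\nu$.
By the kernel intersection theorem \cite[17.18]{Jam}, $S^\nu$ consists of those vectors in $M^\nu$ that are fixed by the upper unitriangular matrices.

The idempotent $1+(1\,2\,3)+(1\,3\,2)$ gives a decomposition
\begin{equation}\label{eq:three}
V^{\otimes3}\cong(V\otimes V')\oplus V\oplus V ,
\end{equation}
where the first summand consists of the symmetric tensors.
Both the inclusion of this summand and the projection onto it are $\aS_3$-invariant.
We apply this once for each generating transposition of $E$, using its two tensor positions and always the same additional factor~$V$.
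Since $d-2d_l=k^2$, this exhibits
\[
U:=V^{\otimes k^2}\otimes V'^{\otimes d_l}
\]
as a direct summand of $V^{\otimes d}$, with $E$-invariant inclusion and projection.

Write $d=\epsilon+2s$ and $r=\epsilon+2j$, where $\epsilon\in\{1,2\}$ and $1\leq j\leq s$.
From $k^2\geq4$ we get $s>d_l$.
By \eqref{eq:three},
\[
U\cong V^{\otimes\epsilon}\otimes(V'\oplus F\oplus F)^{\otimes(s-d_l)}\otimes V'^{\otimes d_l}.
\]
So $V^{\otimes\epsilon}\otimes V'^{\otimes i}$ is a summand of $U$ for $i=s$ and for $i=s-1$.
Twisting \eqref{eq:three} shows that $V'$ is a summand of $V'^{\otimes3}$.
Hence $T:=V^{\otimes\epsilon}\otimes V'^{\otimes j}$ is a summand of $U$.
Its highest weight is $r$, with multiplicity one.

Let $u\in V^{\otimes d}$ be a highest weight vector of $T$.
Projecting onto $T$ and taking the coefficient of $u$ defines a linear form on $V^{\otimes d}$.
This form is invariant under $E$ and under the lower unitriangular matrices, and it vanishes on all weight spaces except $M^\nu$.
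So it equals $\langle\,\cdot\,,u'\rangle$ for an $E$-fixed vector $u'\in S^\nu$.
The vectors $u$ and $u'$ are as required.

Now let $X:=(S^\nu)^E$.
By what we just proved, the $\Gamma$-module $\bar X:=X/(X\cap X^\perp)$ is nonzero.
The bilinear form descends from $S^\nu$ to $D^\nu$, and a trace from a proper subgroup of $E$ is orthogonal to every $E$-fixed vector.
Therefore the kernels of $X\to D^\nu(E)$ and of $X\to V^{\otimes d}(E)$ both lie in $X^\perp$.
So $\bar X$ is a subquotient both of $D^\nu(E)$ and of
\[
V^{\otimes d}(E)\cong V^{\otimes d_{k-1}}\boxtimes V^{\otimes d_k}\boxtimes V^{\otimes d_l}.
\]
The composition factors of the latter are outer products of three simple modules, each labelled by a partition with at most two rows.
By the induction hypothesis, each of them is a quotient of $W_{k-1}\boxtimes W_k\boxtimes W_l$.
Since this module is projective, it has a nonzero homomorphism to $D^\nu(E)$.
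Lemma~\ref{lem:brauer} completes the proof.
\end{proof}

\end{document}
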